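\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage[paper=a4paper, margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\COV}{\mathrm{Cov}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\DC}{\mathcal{C}_n}
\newcommand{\Id}{\mathbf{I}_n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of concentration for semi-log-concave measures on the Boolean hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
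\maketitle

\begin{abstract}
A theorem of Eldan and Shamir states that if every exponential tilt of a measure $\nu$ on $\{-1,1\}^n$ has covariance at most $\beta \Id$, then Hamming-Lipschitz functions have variance $O(\beta n^{2-c/\beta})$ under $\nu$. Its proof uses stochastic localization and a reflection coupling of diffusions. We give a short proof on a finite probability space, by an induction which needs only the law of total variance and the Cauchy--Schwarz inequality. It yields the bound $18\, n^{2-1/(10\beta+1)}$. The same induction applies to spectrally independent measures, and hence to measures whose coordinates are negatively correlated under every conditioning.
\end{abstract}

\section{Introduction}
On $\RR^n$, uniform convexity of a potential $U$ forces Lipschitz functions to have bounded variance under the density $e^{-U}$. Eldan and Shamir \cite{ES} found a counterpart of this phenomenon on the hypercube $\DC := \{-1,1\}^n$. The aim of this note is to prove their theorem by elementary means.

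Call $\varphi:\DC \to \RR$ \emph{$1$-Lipschitz} if $|\varphi(x)-\varphi(y)| \leq \|x-y\|_1$ for all $x,y \in \DC$. Without assumptions on the underlying probability measure $\nu$, the variance of such a function can be as large as $n^2$. The assumption made in \cite{ES} concerns the log-Laplace transform
$$
\mathcal{L}[\nu](w) := \log \int_{\DC} e^{\langle w, x \rangle} d\nu(x), ~~ w \in \RR^n.
$$
\begin{definition} (Semi-log-concavity, \cite{ES}).
A probability measure $\nu$ on $\DC$ is \emph{$\beta$-semi-log-concave} if $\nabla^2 \mathcal{L}[\nu](w) \preceq \beta \Id$ for every $w \in \RR^n$.
\end{definition}

We prove the following.
\begin{theorem} \label{thm:main}
Let $\beta \geq 1$. For every $\beta$-semi-log-concave probability measure $\nu$ on $\DC$ and every $1$-Lipschitz function $\varphi$,
$$
\Var_\nu[\varphi] \leq 18\, n^{2 - 1/(10\beta+1)}.
$$
\end{theorem}
Since $10 \beta + 1 \leq 11\beta$, this contains the main theorem of \cite{ES}, namely the bound $\Var_\nu[\varphi] \leq C \beta n^{2-c/\beta}$, with $C = 18$ and $c = 1/11$.

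The idea is to make $m$ noisy observations of random coordinates of $X \sim \nu$, and to estimate $X$ by majority vote. The estimate is wrong in about $n e^{-m/(5n)}$ coordinates at most. On the other hand, it moves by at most one coordinate with each observation, and an induction on $m$ shows that Lipschitz functions of it have variance $O(n e^{2\beta m/n})$. Taking $m$ of order $n \log n/\beta$ gives the theorem. The complete proof is in Sections \ref{sec:prelim} and \ref{sec:main}, and it relies on no outside result.

\subsection{An application: Negative correlation under conditioning}
The induction also works under a hypothesis that involves no tilts. By a \emph{pinning} of $\nu$ we mean the measure obtained by conditioning on the values of a possibly empty set of coordinates, provided that these values have positive probability. The hypothesis below is a form of the \emph{spectral independence} of Anari, Liu and Oveis Gharan \cite{ALO}.
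\begin{theorem} \label{thm:pinning}
Let $\beta \geq 1$, and let $\nu$ be a probability measure on $\DC$ such that $\COV(\nu') \preceq \beta\, \diag(\COV(\nu'))$ for every pinning $\nu'$ of $\nu$. Then every $1$-Lipschitz function $\varphi$ satisfies
$$
\Var_\nu[\varphi] \leq 30\, n^{2-1/(2\beta+1)}.
$$
\end{theorem}

A measure is called \textbf{Rayleigh} if distinct coordinates are non-positively correlated under each of its exponential tilts. For such measures, a variance bound $Cn^{2-c}$ was obtained in \cite{ES}. Pinnings are limits of tilts, so Rayleigh measures are covered by the next statement.
\begin{corollary}
If distinct coordinates are non-positively correlated under every pinning of $\nu$, then $\Var_\nu[\varphi] \leq 30\, n^{9/5}$ for every $1$-Lipschitz function $\varphi$.
\end{corollary}
\begin{proof}
Let $A$ be the covariance matrix of a pinning. As observed in \cite{ES}, the sign condition gives $A \preceq 2\, \diag(A)$. Indeed, for $u \in \RR^n$ and $v = (|u_1|,\dots,|u_n|)$,
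$$
\langle u, Au \rangle \leq \langle u, Au \rangle + \langle v, Av \rangle = \sum_{i,j} A_{ij} \bigl(u_i u_j + |u_i u_j|\bigr) \leq 2 \sum_i A_{ii} u_i^2.
$$
Now apply Theorem \ref{thm:pinning} with $\beta = 2$.
\end{proof}

\subsection{Relation to the works of Eldan and Shamir and of Chen and Eldan}
The proof in \cite{ES} runs stochastic localization, a process of random tilts driven by Brownian motion, for a time of order $\log n$. It bounds separately the variance which remains at that time and the variance which has been lost on the way. The first bound comes from the decay of the covariance matrices. The second comes from an estimate on the transportation distance between nearby tilts, which is proved with a reflection coupling, a time change and a hitting time bound. We keep the plan of tilting at random for a logarithmic time. The main difference is that we first replace $\varphi(X)$ by a function of the observations. No variance then remains at the final time, and the variance lost in one step is controlled by the induction hypothesis. The transportation estimate is therefore not needed, and we do not reprove it.

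Several of our ingredients are known. The description of stochastic localization as conditioning on noisy observations appears in El Alaoui and Montanari \cite{EM}, and the observation of random coordinates underlies the pinning lemma of \cite{Mon,RT}. Lemma \ref{lem:onestep} below is an instance of the Cauchy--Schwarz argument by which Chen and Eldan \cite{CE} derive ``approximate conservation of variance'' from covariance bounds. Our induction combines this argument with the usual martingale proof of the variance bound for functions with bounded differences.

In the Gaussian setting, covariance bounds for tilts are known to produce Lipschitz transport maps, through the heat flow construction of Kim and Milman \cite{KM}; see \cite{MS,CNZ}. Together with the Gaussian Poincar\'e inequality, such maps give variance bounds analogous to Proposition \ref{prop:var}. Our argument needs neither a flow nor a functional inequality.

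\section{Preliminaries and a discrete construction} \label{sec:prelim}
In this section and the next, $\nu$ is a $\beta$-semi-log-concave probability measure on $\DC$.

\subsection{Some preliminary definitions}
For $w \in \RR^n$, the \emph{tilt} $\tau_w \nu$ is the probability measure proportional to $e^{\langle w, x \rangle} d\nu(x)$. Differentiating twice gives $\nabla^2 \mathcal{L}[\nu](w) = \COV(\tau_w \nu)$. Since $\tau_v \tau_w \nu = \tau_{v+w} \nu$, every tilt of $\nu$ is again $\beta$-semi-log-concave. Moreover, taking $w = 0$, we have for $X \sim \nu$,
\begin{equation}\label{eq:linear}
\Var[\langle b, X \rangle] \leq \beta |b|^2, ~~ \forall b \in \RR^n.
\end{equation}
We will twice use the inequality
\begin{equation}\label{eq:split}
\Var[Y] \leq 2 \Var[Y'] + 2 \EE\bigl[(Y-Y')^2\bigr],
\end{equation}
which holds for any random variables $Y,Y'$, because $\Var[Y] \leq \EE[(Y - \EE Y')^2]$.

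\subsection{Noisy observations}
Let $X \sim \nu$ and let $D := \{\pm e_1, \dots, \pm e_n\}$. Given $X$, generate independent \emph{observations} $\xi_1,\xi_2,\ldots \in D$ as follows: pick a uniformly random coordinate $i$, and report $X_i e_i$ with probability $4/5$ and $-X_i e_i$ with probability $1/5$. For $z \in D$ we have $\langle z, X \rangle = \pm 1$, so this rule can be written in two ways,
\begin{equation}\label{eq:channel}
\PP(\xi_k = z \mid X) = \frac{1}{2n} \Bigl(1 + \frac35 \langle z, X \rangle \Bigr) = \frac{2}{5n}\, 2^{\langle z, X \rangle}.
\end{equation}
Set $S_m := \xi_1 + \dots + \xi_m \in \ZZ^n$, with $S_0 = 0$. The exponential form in \eqref{eq:channel} and Bayes' rule give the following.

\begin{fact} \label{fact:tilt}
Conditioned on $\xi_m = z$, the tuple $(X,\xi_1,\dots,\xi_{m-1})$ is distributed as in the above construction, with $\nu$ replaced by the $\beta$-semi-log-concave measure $\tau_{z \log 2}\, \nu$.
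\end{fact}

The linear form in \eqref{eq:channel} shows that one observation says little about the others.
\begin{lemma} \label{lem:onestep}
If $F$ is a real function of $\xi_1,\dots,\xi_{m-1}$, then
$$
\Var\bigl[\EE[F \mid \xi_m]\bigr] \leq \frac{\beta}{n} \Var[F].
$$
\end{lemma}
\begin{proof}
We may assume that $\EE F = 0$. Put $b := \EE[F X] \in \RR^n$. By Cauchy--Schwarz and \eqref{eq:linear},
$$
|b|^4 = \COV\bigl(F, \langle b, X \rangle\bigr)^2 \leq \Var[F] \cdot \beta |b|^2,
$$
so $|b|^2 \leq \beta \Var[F]$. Since $F$ and $\xi_m$ are independent given $X$, equation \eqref{eq:channel} gives $\EE[F \mathbf{1}_{\xi_m = z}] = \frac{3}{10n} \langle z, b \rangle$. It also gives $\PP(\xi_m = z) \geq \frac{1}{5n}$. Therefore,
$$
\Var\bigl[\EE[F \mid \xi_m]\bigr] = \sum_{z \in D} \frac{\EE[F \mathbf{1}_{\xi_m = z}]^2}{\PP(\xi_m = z)} \leq 5n \cdot \frac{9}{100 n^2} \cdot 2|b|^2 \leq \frac{\beta}{n} \Var[F]. \qedhere
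$$
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}
\subsection{Estimating the variance through a majority vote}
The theorem reduces to the following bound for functions of the observations.
\begin{proposition} \label{prop:var}
Let $f:\ZZ^n \to \RR$ satisfy $|f(s+z) - f(s)| \leq 2$ for all $s \in \ZZ^n$ and $z \in D$. Then for every integer $m \geq 0$,
$$
\Var[f(S_m)] \leq V_m := \frac{4n}{\beta} \left( \Bigl(1 + \frac{2\beta}{n}\Bigr)^m - 1 \right).
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sgn:\ZZ^n \to \DC$ be the coordinatewise sign, with the sign of $0$ taken to be $1$. The function $f := \varphi \circ \sgn$ satisfies the hypothesis of Proposition \ref{prop:var}. Let $N$ be the number of coordinates in which $\sgn(S_m)$ differs from $X$.

If they differ in coordinate $i$, then $X_i (S_m)_i \leq 0$. Given $X$, the variable $X_i (S_m)_i$ is a sum of $m$ independent terms, each equal to $1$ with probability $\frac{4}{5n}$, to $-1$ with probability $\frac{1}{5n}$, and to $0$ otherwise. By Markov's inequality,
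$$
\PP\bigl(X_i (S_m)_i \leq 0\bigr) \leq \EE\bigl[2^{-X_i (S_m)_i}\bigr] = \Bigl(1 - \frac1n + \frac{2}{5n} + \frac{2}{5n}\Bigr)^m \leq e^{-m/(5n)}.
$$
Hence $\EE[N^2] \leq n \EE[N] \leq n^2 e^{-m/(5n)}$. Since $|\varphi(X) - f(S_m)| \leq 2N$, inequality \eqref{eq:split} and Proposition \ref{prop:var} give
\begin{equation}\label{eq:final}
\Var_\nu[\varphi] \leq 2 V_m + 8 \EE[N^2] \leq 8 n e^{2\beta m/n} + 8 n^2 e^{-m/(5n)}.
\end{equation}
Take $\delta = 1/(10\beta+1)$ and $m = \lfloor 5 \delta n \log n \rfloor$. Then $e^{2\beta m/n} \leq n^{1-\delta}$ and $e^{-m/(5n)} \leq e^{1/5} n^{-\delta}$, so the right hand side is at most $8(1+e^{1/5})\, n^{2-\delta} \leq 18\, n^{2-\delta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:var}: The induction}
We induct on $m$, simultaneously for all $\beta$-semi-log-concave measures $\nu$ and all functions $f$ as in the statement. The case $m=0$ is trivial. For $m \geq 1$, the law of total variance reads
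$$
\Var[f(S_m)] = \EE\bigl[\Var[f(S_m) \mid \xi_m]\bigr] + \Var\bigl[\EE[f(S_m) \mid \xi_m]\bigr].
$$
On the event $\xi_m = z$ we have $f(S_m) = f(S_{m-1} + z)$. By Fact \ref{fact:tilt}, the induction hypothesis for the measure $\tau_{z \log 2}\, \nu$ and the function $f(\cdot + z)$ bounds the first term by $V_{m-1}$.

For the second term, recall that $|f(S_m) - f(S_{m-1})| \leq 2$. Using \eqref{eq:split}, then Lemma \ref{lem:onestep}, and then the induction hypothesis for $\nu$ and $f$, we get
$$
\Var\bigl[\EE[f(S_m) \mid \xi_m]\bigr] \leq 2 \Var\bigl[\EE[f(S_{m-1}) \mid \xi_m]\bigr] + 8 \leq \frac{2\beta}{n} V_{m-1} + 8.
$$
Adding the two bounds yields $\Var[f(S_m)] \leq \bigl(1 + \frac{2\beta}{n}\bigr) V_{m-1} + 8 = V_m$. \qed

\section{Proof of Theorem \ref{thm:pinning}}
We repeat the argument with noiseless observations $\xi_k := X_{I_k} e_{I_k}$, where $I_1,I_2,\dots$ are uniform in $\{1,\dots,n\}$ and independent of each other and of $X$. Conditioning on $\xi_m$ now replaces $\nu$ by one of its pinnings, which again satisfies the hypothesis of the theorem. This takes the place of Fact \ref{fact:tilt}.

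To check Lemma \ref{lem:onestep}, let $\EE F = 0$ and $b = \EE[FX]$ as before. Put $u_i := b_i / \Var[X_i]$, with $u_i := 0$ if $X_i$ is constant, and $Q := \langle u, b \rangle = \sum_i u_i^2 \Var[X_i]$. Cauchy--Schwarz and the hypothesis give
$$
Q^2 = \COV\bigl(F, \langle u, X \rangle\bigr)^2 \leq \Var[F] \cdot \beta Q.
$$
Every function of $X_i$ is affine, so $\EE[F \mid X_i] = u_i (X_i - \EE X_i)$. As $I_m$ is independent of $(F,X)$,
$$
\Var\bigl[\EE[F \mid \xi_m]\bigr] = \frac1n \sum_{i=1}^n \EE\bigl[\EE[F \mid X_i]^2\bigr] = \frac{Q}{n} \leq \frac{\beta}{n} \Var[F].
$$
Thus Proposition \ref{prop:var} holds in this setting, with the same proof.

Finally, $\sgn(S_m)$ agrees with $X$ in every coordinate that has been observed, so $\EE[N] \leq n(1-1/n)^m \leq n e^{-m/n}$. In place of \eqref{eq:final} we obtain
$$
\Var_\nu[\varphi] \leq 8 n e^{2\beta m/n} + 8 n^2 e^{-m/n}.
$$
For $m = \lfloor n \log n/(2\beta+1) \rfloor$, this is at most $8(1+e)\, n^{2-1/(2\beta+1)} \leq 30\, n^{2-1/(2\beta+1)}$. \qed

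\end{document}
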